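# Local cloning of genuinely entangled *n*-qubit states

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge3$ we determine which sets of orthogonal, genuinely entangled $n$-qubit states can be cloned exactly by local operations and classical communication (LOCC) with an $n$-qubit blank copy, and which blank copies work. Up to local unitaries, the states must be superpositions over cosets of a binary linear code, with product weights on an information set. The blank must be the uniform superposition over the code. The known CAT families are the case of the repetition code. Cloning with merely nonzero probability already forces the coset structure, and forces every party to apply a CNOT in suitable bases.

## I. Introduction

A global operation can copy a set of pure states exactly if and only if they are orthogonal [1]. When the states are shared among distant parties restricted to LOCC, orthogonality is not enough, and an entangled blank copy is needed. Ghosh *et al.* [2] introduced this problem for Bell states, and maximally entangled qudits were studied in [3,4]. Kay and Ericsson [5] gave a protocol for shifted, partially entangled states of any number of parties and asserted that no other sets are clonable. Gheorghiu, Yu and Cohen [6] found a gap in that argument and solved the case of two qubits completely.

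For three or more parties, the results known to us concern particular families. Choudhary *et al.* [7] treated a GHZ basis and a W basis of three qubits. Rahaman [8] treated a canonical basis of $n$-qubit CAT states, identifying sets that a GHZ blank can clone and pairs that it cannot.

Here we solve the problem for arbitrary genuinely entangled $n$-qubit states and arbitrary $n$-qubit blanks. Every clonable set comes from a binary linear code, and the code fixes the blank up to local unitaries (Theorem 3). The cloning protocol combines the transversal CNOT on CSS states [9] with the filtering step of [5]. The main work is to show that nothing else is possible. It is known that transversal CNOT singles out CSS codes among stabilizer codes [10], but we assume neither stabilizer states nor Clifford gates. We borrow from [3,6] the bipartite relation $A(T\otimes\mathbf 1)A^{-1}=T\otimes T$, and from [11] the use of matrix pencils in entanglement theory.

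Section II gives the answer for three qubits. Section III states and proves the $n$-qubit theorems, and Section IV discusses their consequences.

## II. Cloning of three-qubit states

Party $k$ holds qubit $k$ of the unknown state and qubit $k$ of the blank $\phi$. A set is *cloned* if one protocol maps $\psi\otimes\phi$ to $\psi\otimes\psi$ with certainty for every $\psi$ in the set. A set always has at least two members. Protocols have finitely many rounds and outcomes and may use any local ancillas. A state is *genuinely entangled* if it is entangled across every bipartition.

Consider the two families

**I**
$$\cos\alpha\,|0\,i\,j\rangle+\sin\alpha\,|1\,\bar i\,\bar j\rangle,\qquad i,j\in\{0,1\},\quad 0<\alpha\le\pi/4,$$

**II**
$$\big(|a_0\rangle|b_0\rangle|0\rangle\pm|a_1\rangle|b_1\rangle|1\rangle\big)/\sqrt2,$$

where $\{a_0,a_1\}$ and $\{b_0,b_1\}$ are arbitrary pairs of linearly independent unit vectors.

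**Theorem 1.** *A set of orthogonal three-qubit states with a genuinely entangled member can be cloned by LOCC with a three-qubit blank if and only if, up to local unitaries and the order of the parties, it lies in a family I or II and the blank is the GHZ state.*

*Proof.* Apply Theorem 3 below. The connected codes of length three are the repetition code and the even-weight code, and both code states are locally equivalent to GHZ. The first code gives I. The second gives II after a Hadamard gate on the qubit outside the information set. ∎

Family II is not of CAT form unless both pairs are orthogonal, so the multipartite classification asserted in [5] is false.

In either family, some party has the same reduced state for all members. For $0<\alpha<\pi/4$ this fails for
$$\cos\alpha|000\rangle+\sin\alpha|111\rangle,\qquad \cos\alpha|011\rangle+\sin\alpha|100\rangle,\qquad \sin\alpha|010\rangle-\cos\alpha|101\rangle .$$
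These three states cannot be cloned, although they contain none of the pairs forbidden in [8]. Theorem 4 of [8] therefore holds for the shifted sets that its proof treats, but not for every set that avoids those pairs.

## III. Cloning of *n*-qubit states

We identify a binary string with its support and write $X^y=\bigotimes_{k\in y}X_k$. For a linear code $C\subset\mathbb F_2^n$, let $|C+x\rangle$ be the normalized uniform superposition over a coset.

A code is *connected* if it is not a direct sum of codes on two complementary nonempty sets of coordinates. The code $C$ is connected if and only if $C^\perp$ is. A nonzero word is *minimal* if it contains no other nonzero word. By Whitney's theorem, any two coordinates of a connected code lie in a common minimal word [12, Sec. 4.1].

An *information set* is a set $I$ of coordinates for which restriction $C\to\mathbb F_2^I$ is bijective. Given $I$ and angles $0<\alpha_k<\pi/2$, define the orthonormal states
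$$|\Psi_x\rangle=\sqrt{|C|}\,\Big(\bigotimes_{k\in I}\Lambda_k\Big)|C+x\rangle,\qquad \Lambda_k=\mathrm{diag}(\cos\alpha_k,\sin\alpha_k),\qquad x\in\mathbb F_2^n/C. \tag{1}$$

**Theorem 2.** *Let $n\ge3$, and let $\psi_0,\psi_1,\dots$ be at least two distinct $n$-qubit states with $\psi_0$ genuinely entangled. Suppose that a product operator $A=\bigotimes_kA_k$ satisfies $A(\psi_i\otimes\phi)=c_i\,\psi_i\otimes\psi_i$ for all $i$, with $c_0\neq0$. Then there are a connected code $C$, strings $x_i$ and invertible product operators $g,g',h$ such that*
$$\psi_i\propto g|C+x_i\rangle\propto g'|C+x_i\rangle,\qquad \phi\propto h|C\rangle, \tag{2}$$
*and, after possibly exchanging the two output copies,*
$$A_k=(g_k\otimes g_k)\,\mathrm{CNOT}\,(g'_k\otimes h_k)^{-1}\quad\text{for every }k. \tag{3}$$

The unknown state is the control of the CNOT. Conversely, (2) and (3) define a cloning operator. Thus (2) characterizes error-free local cloning with nonzero probability.

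**Theorem 3.** *Let $n\ge3$. A set of orthogonal $n$-qubit states with a genuinely entangled member can be cloned by LOCC with an $n$-qubit blank $\phi$ if and only if there is a connected code $C$ such that, up to local unitaries, the set lies in a family (1) and $\phi=|C\rangle$.*

### Proof of Theorem 2

The state $\psi_0\otimes\psi_0$ has rank four at each party, so every $A_k$ is invertible and every $c_i$ is nonzero. Let $V^R(\psi)$ be the support of the reduced state of $\psi$ on a set $R$ of parties, and put $A_R=\bigotimes_{k\in R}A_k$. If $A(\eta\otimes\phi)=\psi\otimes\psi$, then
$$A_R\big(V^R(\eta)\otimes V^R(\phi)\big)=V^R(\psi)\otimes V^R(\psi). \tag{4}$$
Call such a pair $(\eta,\psi)$ *admissible* if $\eta,\psi,\phi$ have equal Schmidt ranks in every cut. By (4), the pairs $(\psi_i/c_i,\psi_i)$ are admissible. In particular $\phi$ and all $\psi_i$ are genuinely entangled.

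Call party $k$ *active* if
$$A_k(T'_k\otimes\mathbf 1)A_k^{-1}=T_k\otimes T_k \tag{5}$$
for some $T'_k$ and some invertible nonscalar $T_k$. Every Jordan block of $T_k'\otimes\mathbf 1$ occurs an even number of times, which forces $T_k$ to be traceless. We normalize $T_k^2=\mathbf 1$, so that $T_k$ and $T'_k$ are traceless involutions.

The operator $T_k$ is unique up to sign. Indeed, the product of two nonproportional solutions would be a third solution, so the two would anticommute. Their tensor squares would then generate a four-dimensional commutative algebra inside a copy of the $2\times2$ matrix algebra $M_2$, which is impossible.

The theorem follows from the next three lemmas.

**Lemma 2.1.** *Let $(\eta_0,\psi_0)$ and $(\eta_1,\psi_1)$ be any admissible pairs, and let $k\notin R$. If $V^R(\psi_0)=V^R(\psi_1)$ but $V^{R\cup k}(\psi_0)\ne V^{R\cup k}(\psi_1)$, then $k$ is active and $T_kV^{R\cup k}(\psi_0)=V^{R\cup k}(\psi_1)$.*

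*Proof.* Let $V_i,U_i,U$ be the supports of $\psi_i,\eta_i,\phi$ on $R\cup k$. Put $W=V^R(\psi_i)$ and $B=A_R$. By (4), $W'=V^R(\eta_i)$ is also independent of $i$, and
$$(A_k\otimes B)(U_i\otimes U)=V_i\otimes V_i .$$
These five spaces have the same dimension. Each has full support on the qubit $k$ and on a second factor of dimension $\dim W$. We may exchange the two outputs whenever convenient.

Contracting the first input qubit with all linear functionals $u$ gives
$$\mathcal L:=\sum_u\,(u\otimes\mathbf 1)A_k^{-1}(V_i\otimes V_i)=B(W'\otimes U), \tag{6}$$
which is independent of $i$.

*Step 1: $A_k$ is entangling.* Call $A_k$ *trivial* if it is a product operator, possibly followed by the swap. An invertible operator that takes all product vectors to product vectors is trivial [13]. If $A_k^{-1}=O\otimes O'$, then $\mathcal L=W\otimes O'V_i$, so $V_0=V_1$. Hence $A_k$ is not trivial.

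*Step 2: the pencils.* A subspace $V\subset\mathbb C^2\otimes W$ defines the matrix pencil $P_V(u)=u\otimes\mathbf 1:V\to W$. By Kronecker's theorem [14], it is a direct sum of blocks of three kinds:

- *regular* blocks, which are square and singular for exactly one $u$ up to scale, with nullity one there;
- *wide* blocks of size $\varepsilon\times(\varepsilon+1)$;
- *tall* blocks of size $(\varepsilon+1)\times\varepsilon$.

Wide and tall blocks have full rank for every $u\ne0$ and are determined up to equivalence by their size. Full support gives $\varepsilon\ge1$. Replacing $R$ by the complement of $R\cup k$ transposes all the pencils and keeps (4).

Let $u_a$ be a nonzero functional annihilating $a$, and put
$$\nu_V(a)=\dim\{w:a\otimes w\in V\},\qquad \nu_V^\circ=\dim\{w:\mathbb C^2\otimes w\subset V\}.$$
Then $\nu_V(a)$ counts the wide blocks together with the regular blocks singular at $u_a$, and $\nu_V^\circ$ counts the $1\times2$ blocks. For a nonzero two-qubit vector $x$, contracting either tensor factor with arbitrary functionals shows that
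$$\Delta_{V,\tilde V}(x):=\dim\{\omega:x\otimes\omega\in V\otimes\tilde V\}=\begin{cases}\nu_V(a)\,\nu_{\tilde V}(b),&x=a\otimes b,\\ \nu_V^\circ\,\nu_{\tilde V}^\circ,&x\text{ entangled.}\end{cases}$$
We have $\Delta_{V_i,V_i}(A_kx)=\Delta_{U_i,U}(x)$, and for generic $x$ both $x$ and $A_kx$ are entangled. So wherever $\Delta_{V_i,V_i}$ exceeds its generic value, the preimage under $A_k$ is a product vector. We use this to exclude three situations.

(a) *$V_i$ has a wide or tall block with $\varepsilon\ge2$.* For a wide block, $\Delta_{V_i,V_i}$ exceeds its generic value at every product vector, so $A_k$ is trivial. For a tall block, use the transposed pencil.

(b) *$V_i$ has a regular block, singular at $u_a$, and also a nonregular block.* For the pencil or its transpose, $\nu(a)>\nu^\circ>0$. Hence the preimages of $a\otimes\mathbb C^2$ and $\mathbb C^2\otimes a$ consist of product vectors. These planes are distinct and intersect, so after a possible exchange of outputs
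$$A_k(a'\otimes\mathbb C^2)=a\otimes\mathbb C^2,\qquad A_k(\mathbb C^2\otimes b)=\mathbb C^2\otimes a .$$
Contracting with the functionals that vanish on $\mathbb C^2\otimes a$ gives
$$W\otimes\operatorname{im}P_{V_j}(u_a)=B\big(W'\otimes\operatorname{im}P_U(u_b)\big),\qquad j=0,1.$$
The two images therefore coincide, and they are proper because of the regular block. Take $0\ne f\in W^*$ vanishing on them, so that $(\mathbf 1\otimes f)V_j=\mathbb Ca$. Write $A_k^{-1}(a\otimes v)=a'\otimes\Gamma v$, with $\Gamma$ invertible. Applying $f$ to the first factor $W$ in (6) gives $\Gamma V_0=\Gamma V_1$, a contradiction.

(c) *$V_i$ consists of $1\times2$ and $2\times1$ blocks, and both occur.* Then $\Delta_{V_i,V_i}$ is a positive constant, so $U_i$ and $U$ have no regular blocks. Their pencils are thus unchanged, up to equivalence, by a change of qubit basis. Consequently the contraction of $U_i\otimes U$ with a two-qubit functional $y$ has the same rank for all entangled $y$. For $V_i\otimes V_i$ the rank drops at every product $y$, because the product of a $1\times2$ block and a $2\times1$ block is the $2\times2$ matrix $y$ itself. So the transpose of $A_k$ preserves product vectors, and $A_k$ is trivial.

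It follows that each $V_i$ has only $1\times2$ blocks, only $2\times1$ blocks, or only regular blocks. The ratio $\dim V_i/\dim W$ decides which, so both are of the same kind. The first kind gives $V_0=V_1=\mathbb C^2\otimes W$ and is excluded.

*Step 3: an algebra that determines $V$.* Let $\mathcal B(V)$ be the algebra of qubit operators $O$ for which some operator $\pi(O)$ on $W$ satisfies
$$(O\otimes\mathbf 1)v=(\mathbf 1\otimes\pi(O))v \tag{7}$$
for all $v\in V$. By full support, $\pi$ is a well-defined injective antihomomorphism. We claim that each of our five spaces is the set of all solutions $v$ of its equations (7), and that $\mathcal B$ and $\pi$ factorize on $U_i\otimes U$ and $V_i\otimes V_i$.

In the tall case $\dim W=2\dim V$, so each space is a Bell pair tensored with an arbitrary vector. Then $\mathcal B=M_2$ and the claim is clear.

In the regular case, choose a qubit basis with $V_i=\{e_0\otimes w+e_1\otimes N_iw\}$. Contraction of $V_i\otimes V_i$ with $y$ is then $y(N_i\otimes\mathbf 1,\mathbf 1\otimes N_i)$, where $y$ is read as a polynomial of degree at most one in each variable. Its determinant is a product of nonzero linear forms in $y$, so it cannot vanish on an irreducible quadric.

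We can therefore choose input bases such that, among the contractions $Y_{ab}$ with $y_{ab}=(e_a^*\otimes e_b^*)A_k^{-1}$, the operator $Y_{00}$ is invertible. Then $U_i$ and $U$ are likewise graphs of nonscalar matrices $N_i'$ and $N'$, and
$$Y_{ab}Y_{00}^{-1}=B\big((N_i')^a\otimes (N')^b\big)B^{-1}.$$
So $y_{00}y_{11}-y_{01}y_{10}$ vanishes at $(N_i\otimes\mathbf 1,\mathbf 1\otimes N_i)$. This polynomial is nonzero by Step 1 and has degree at most two in each variable. Hence $N_i$ satisfies a quadratic equation. So do $N_i'$ and $N'$, because $\mathbb C[N_i']\otimes\mathbb C[N']$ embeds in a four-dimensional algebra.

If $N^2=pN+q$, then $O=\left(\begin{smallmatrix}0&1\\q&p\end{smallmatrix}\right)$ has $\pi(O)=N$, and this one equation defines the graph of $N$. The $e_0$ component of (7) shows that $\pi$ takes values in the span of $\mathbf 1$ and $N$. So $\dim\mathcal B=2$. The same argument bounds the algebra of a tensor product of two graphs by dimension four, which proves the claim.

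*Step 4: conclusion.* Write $\mathcal B_i=\mathcal B(V_i)$, with map $\pi_i$, and put $\mathcal E=A_k(\mathbf 1\otimes\mathcal B(U))A_k^{-1}$. By factorization, $\mathcal E\subset\mathcal B_i\otimes\mathcal B_i$, and $\pi_0\otimes\pi_0=\pi_1\otimes\pi_1$ on $\mathcal E$. Hence
$$\mathcal E\subset(\mathcal B_0\cap\mathcal B_1)^{\otimes2},\qquad (\pi_0\otimes\pi_0)(\mathcal E)\subset(\pi_0\mathcal B_0\cap\pi_1\mathcal B_1)^{\otimes2}.$$
Neither intersection can be proper. In the regular case this is because $\mathcal E$ is not scalar. In the tall case it is because $\mathcal E\cong M_2$, while proper subalgebras of $M_2$ and their tensor squares are triangularizable.

So $\theta=\pi_0^{-1}\pi_1$ is an automorphism of $\mathcal B=\mathcal B_0=\mathcal B_1$, and $\theta\otimes\theta$ fixes $\mathcal E$ pointwise. It is not the identity, since $V_0\ne V_1$. Whenever $\theta(O)=T^{-1}OT$, equation (7) gives $TV_0=V_1$. There are three possibilities for $\mathcal B$.

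- *$\mathcal B=M_2$.* Then $\theta$ is conjugation by some $T$. The operator $T\otimes T$ commutes with $A_k(\mathbf 1\otimes M_2)A_k^{-1}$, which gives (5).
- *$\mathcal B$ is spanned by $\mathbf 1$ and a nilpotent $E$.* Then $\theta(E)=tE$ with $t\ne1$, so $\mathcal E$ lies in the span of $\mathbf 1$ and $E\otimes E$. This is impossible, since $E\otimes E$ has rank one and all elements of $\mathcal E$ have even rank.
- *$\mathcal B$ is diagonal, and $\theta(Z)=-Z$.* Then $A_k$ is monomial in the eigenbases of $\mathcal B(U_0)$, $\mathcal B(U)$ and $\mathcal B$, and $A_k(\mathbf 1\otimes Z)A_k^{-1}=\pm Z\otimes Z$. After relabelling the inputs and possibly exchanging the outputs, $A_k|a,b\rangle=d_{ab}|a,a+b\rangle$. Put $t_b=d_{1b}/d_{0b}$ and $T|b\rangle=t_b|b+1\rangle$. This $T$ induces $\theta$, and (5) holds with $T'|0\rangle=t_0|1\rangle$ and $T'|1\rangle=t_0t_1^2|0\rangle$. ∎

Let $K$ be the set of active parties. If $(\eta,\psi)$ is admissible, so is $(T_k'\eta,T_k\psi)$ for $k\in K$. Adding parties to $R$ one at a time, and applying $T_k$ when Lemma 2.1 calls for it, we obtain for any two admissible pairs
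$$V^R(\psi)=V^R(\tilde\psi)\ \Longrightarrow\ \tilde\psi\propto T^y\psi\ \text{ for some }y\subset K\setminus R. \tag{8}$$
With $R=\emptyset$ this gives $\psi_i\propto T^{y_i}\psi_0$. In particular $K\neq\emptyset$.

At an active party, use the eigenbasis of $T_k'$ for the first input and that of $T_k$ for the outputs, with label $s$ for eigenvalue $(-1)^s$. Then (5) reads
$$A_k(|z\rangle\otimes v)=\sum_t (M_{k,z}v)(t)\,|z+t\rangle|t\rangle,$$
with invertible matrices $M_{k,0}$ and $M_{k,1}$. For a string $z$, put $M_z=\bigotimes_kM_{k,z_k}$.

**Lemma 2.2.** *Every party is active. After changing the signs of some $T_k$, we have $\psi_0=\sum_{t\in D}c(t)|t\rangle$, where $D$ is a connected code and $c$ has no zeros on $D$.*

*Proof.* For $S\subset K$, regard $V^S=V^S(\psi_0)$ as a space of functions on $\mathbb F_2^S$. Let $Y_S$ be the union of their supports, and write $\tau_zf(t)=f(t+z)$. Projecting (4) onto the joint eigenspace of the operators $T_k\otimes T_k$ with label $z$ gives
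$$\operatorname{span}\{\tau_zf\cdot f':f,f'\in V^S\}=M_zV^S(\phi)\qquad(z\in Y_S+Y_S). \tag{9}$$
The supports of the functions on the left cover exactly $Y_S\cap(Y_S+z)$.

We show by induction that $Y_S$ is a coset of a code. Suppose that it is, and let $Y=Y_{S\cup j}$ and $z\in Y+Y$. Comparing (9) for $S\cup j$ and for $S$ shows that $Y\cap(Y+z)$ projects onto $Y_S$. If some point of $Y_S$ has two preimages in $Y$, take $z=\{j\}$ to get $Y=Y_S\times\mathbb F_2$. Otherwise the projection is injective, so $Y+z=Y$ for all $z\in Y+Y$. In both cases $Y$ is a coset. Changing signs of some $T_k$ makes $Y_K$ a linear code $D$.

The next step is the equality case of a Kneser-type bound for products of codes (compare [15]). Pick $v\in V^K$ with no zeros on $D$, and put $\mathcal F=V^K/v$. For $z\in D$, the span of $\tau_z\mathcal F\cdot\mathcal F$ contains both $\mathcal F$ and $\tau_z\mathcal F$, and by (9) it has dimension $\dim\mathcal F$. So $\mathcal F$ is a translation-invariant algebra, and it is spanned by characters of $D$.

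If $(-1)^{y\cdot t}$ lies in $\mathcal F$, then $T^yV^K=V^K$. By (8) with $R=K$, we get $T^y\psi_0\propto\psi_0$, so the character is trivial. Hence $\dim V^K=1$. Since $\psi_0$ is genuinely entangled, $K$ contains every party.

Equation (9) now says that
$$\phi_z:=\sum_{t\in D}c(t+z)c(t)|t\rangle\ \propto\ M_z\phi\qquad(z\in D). \tag{10}$$
Suppose that $D$ splits across $S$ and its complement. For $z\in D$ supported in $S$, the state $\phi_z$ is invariant under $\tau_z$, and so is every function in $V^S(\phi_z)$. By (9), $f(t+z)f'(t)=f(t)f'(t+z)$ for all $f,f'\in V^S$ and all $t,z\in Y_S$. This forces $\dim V^S=1$, a contradiction. ∎

**Lemma 2.3.** *After possibly exchanging the outputs, $M_{k,1}M_{k,0}^{-1}$ is diagonal for every $k$.*

*Proof.* Put $\Theta_{k,z}=M_{k,z}^{-1}ZM_{k,z}$ and $Q_k=\Theta_{k,0}\Theta_{k,1}$. For $y\in D^\perp$, the operator $Z^y$ fixes every $\phi_z$. Comparing (10) for $z$ and for $0$, we find that $\bigotimes_{k\in y\cap z}Q_k$ fixes $\phi$.

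Given $k\ne l$, choose a minimal word $y\in D^\perp$ containing both. The restriction of $D$ to $y$ is the full even-weight code, so some $z\in D$ has $y\cap z=\{k,l\}$. Thus $Q_kQ_l\phi=\phi$ for all $k\neq l$. Using a third party $j$,
$$Q_k\phi=Q_l^{-1}\phi=Q_j\phi=Q_k^{-1}\phi .$$
So $Q_k^2=\mathbf 1$. As $\det Q_k=1$, we have $Q_k=\pm\mathbf 1$, with the same sign for all $k$. Exchanging the outputs replaces $M_{k,1}$ by $XM_{k,1}$ and reverses this sign. With the plus sign, $M_{k,1}M_{k,0}^{-1}$ commutes with $Z$. ∎

To finish, choose the blank bases so that $M_{k,0}=\mathbf 1$. Then $A_k|z,t\rangle=d(z,t)|z+t,t\rangle$. Rescaling the output vector $|1\rangle$ by $\lambda$ changes the ratio $d(0,0)d(1,1)/(d(0,1)d(1,0))$ by a factor $\lambda^2$, so we can make this ratio one. Rescaling the input bases then makes $d\equiv1$.

With $\eta=\psi_0/c_0$, the cloning equation becomes $c(t+z)c(t)=\eta(z)\phi(t)$. So $c(t+z)/c(t)$ is independent of $t\in D$. Hence $c$ is a multiple of a character of $D$, $\eta\propto c$, and $\phi$ is uniform on $D$. A Hadamard transform of all the bases gives (3), and gives (2) for $i=0$, with $C=D^\perp$ and $T_k=g_kXg_k^{-1}$. Equation (8) and the injectivity of $A$ give (2) for the other $i$. ∎

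### Proof of Theorem 3

*Sufficiency.* Each party applies a CNOT from the unknown qubit to the blank qubit. This maps $|\Psi_x\rangle|C\rangle$ to $|\Psi_x\rangle|C+x\rangle$.

Each party $k\in I$ then measures its second qubit with operators $\Lambda_k$ and $\Lambda_kX$. Let $c^{(k)}$ be the codeword that meets $I$ only in $k$. On the second outcome, the other parties in $c^{(k)}$ apply $X$ to their second qubits. The operator $X^{c^{(k)}}$ fixes $|C+x\rangle$ and commutes with the other filters, so both outcomes apply $\Lambda_k$. The second copy ends in $|\Psi_x\rangle$.

*Necessity.* Refine the protocol so that each outcome has one Kraus operator, treating the discarding of an ancilla as a measurement. Delete branches whose accumulated operator is zero. Any state that can be carried to $\psi_0\otimes\psi_0$ has rank four at every party. By induction along the protocol, every remaining branch has positive probability and injective local operators. We obtain invertible product operators $A_m$ with
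$$\sum_mA_m^\dagger A_m=\mathbf 1. \tag{11}$$
Theorem 2 applies to each of them and supplies $g_m,g_m',h_m,C_m$. Exchanging outputs does not affect (11). Let $g,h,C,x_i$ be the data of one fixed outcome, and write $\chi_i=|C+x_i\rangle$ and $\chi=|C\rangle$.

We use a convexity argument of Kempf and Ness [16]:

(KN) *If a Hermitian operator $\xi$ has zero expectation in both $v$ and $e^\xi v$, then $\xi v=0$.*

Indeed, $\|e^{s\xi}v\|^2$ is stationary at $s=0$ and $s=1$, and its second derivative is $4\|\xi e^{s\xi}v\|^2$.

Say that party $k$ has *type Z* if it lies in a weight-two word of $C^\perp$, *type X* if it lies in a weight-two word of $C$, and *type 0* otherwise. No party has both types: by orthogonality the two words would coincide, and that pair of coordinates would split off.

**Lemma 3.1.** *(a) Up to a scalar, each of $g^{-1}g_m$ and $g^{-1}g_m'$ has the form $e^\xi u$. Here $u$ is a local unitary, and $\xi$ is a real combination of operators $Z_k$ of type Z and $X_k$ of type X. The two parts of $\xi$ separately annihilate every $\chi_i$. The same holds for $h^{-1}h_m$ and $\chi$.*

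*(b) The types are the same for all $C_m$. At a party of type $P\in\{Z,X\}$, all $g_{m,k}$ and $g'_{m,k}$ send the eigenvectors of $P$ to one fixed pair of lines, and all $h_{m,k}$ send them to another fixed pair.*

*Proof.* (a) Take the polar decomposition, with $\xi$ a sum of traceless one-qubit terms. Both $\chi_i$ and $e^{-\xi}\chi_i$ are locally equivalent to coset states of connected codes, so they have maximally mixed qubits. By (KN), $\xi\chi_i=0$. Two one-qubit Pauli operators send $\chi_i$ to orthogonal states unless their product stabilizes it up to a phase. This gives the stated form.

(b) A pair $\{k,l\}$ is a word of $C_m$ or $C_m^\perp$ exactly when $\dim V^{\{k,l\}}(\psi_0)=2$. That support then contains exactly two product directions, which determine the two lines. The same holds for $\phi$.

Suppose now that $k$ has type Z for $m$ and type X for $m'$. Then the involution $T_k$ of $A_{m'}$ equals $\pm g_{m,k}Zg_{m,k}^{-1}$. Let $x\notin C_m$ be the difference of the coset labels of $\psi_0$ and $\psi_1$ for the outcome $m$. The code $\{(z,z\cdot x):z\in C_m^\perp\}$ is connected, so it has a minimal word $(z,1)$ with $k\in z$.

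The set $R=z\setminus k$ contains no nonzero word of $C_m^\perp$, so $V^R(\psi_0)=V^R(\psi_1)$. The supports on $R\cup k$ lie in opposite eigenspaces of $g_mZ^zg_m^{-1}$. Since $T_k$ commutes with this operator, it cannot map one support to the other. This contradicts Lemma 2.1. ∎

Call a party *exceptional* if it has type X and its two lines for $g_k$ are orthogonal.

**Lemma 3.2.** *(a) At a party of type 0, $h_k$ is a multiple of a unitary. At the other parties, its two lines are orthogonal.*

*(b) At a nonexceptional party, $g_k$ has orthogonal columns. If their norms differ and the type is not Z, then $g_k^{-1}g_{m,k}$ and $g_k^{-1}g_{m,k}'$ are multiples of monomial unitaries.*

*Proof.* Tracing (11) over the other parties gives
$$\sum_mq_mA_{m,k}^\dagger A_{m,k}=\mathbf 1,\qquad q_m>0. \tag{12}$$

*Type 0.* By Lemma 3.1, up to scalars that we absorb in $q_m$, we have $g_{m,k}=g_ku_m$, $g_{m,k}'=g_ku_m'$ and $h_{m,k}=h_kv_m$, with $u_m,u_m',v_m$ unitary. Normalize $G=g_k^\dagger g_k$ and $H=h_k^\dagger h_k$ to trace two, and put $G_m=u_m^\dagger Gu_m$. Equation (12) becomes
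$$G\otimes H=\sum_mq_m\,(u_m'\otimes v_m)\,\mathrm{CNOT}\,(G_m\otimes G_m)\,\mathrm{CNOT}\,(u_m'\otimes v_m)^\dagger,$$
with $\sum_mq_m=1$.

Let $(t_x,t_y,t_z)$ be the Bloch vector of $G_m$. Its length is that of the Bloch vector of $G$, and is less than one. The first-qubit Bloch vector of $\mathrm{CNOT}(G_m\otimes G_m)\mathrm{CNOT}$ is $(t_x^2,t_xt_y,t_z)$, which is strictly shorter unless $t_x=t_y=0$. By strict convexity of the ball, every $G_m$ is diagonal and $u_m'G_mu_m'^\dagger=G$. This proves (b). Cancelling $G\otimes\mathbf 1$ leaves
$$\mathbf 1\otimes H=\mathbf 1+(G-\mathbf 1)\otimes\sum_mq_mv_mZv_m^\dagger,$$
and the partial trace over the first qubit gives $H=\mathbf 1$.

For the other two types, let $a_0,a_1$ and $f_0,f_1$ be unit vectors on the lines for $g_k$ and $h_k$. Choose their phases so that $\gamma=\langle a_0|a_1\rangle\in[0,1)$, and put $\gamma'=\langle f_0|f_1\rangle$. By (3), for some bits $\epsilon_m,\epsilon_m'$,
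$$A_{m,k}(a_s\otimes f_t)=\begin{cases}d_m(s,t)\;a_{s+\epsilon_m}\otimes a_{s+t+\epsilon_m'}&\text{(type Z)},\\ d_m(s,t)\;a_{s+t+\epsilon_m}\otimes a_{t+\epsilon'_m}&\text{(type X)}.\end{cases}$$
By (12), each $d(s,t)=(\sqrt{q_m}\,d_m(s,t))_m$ is a unit vector.

*Type Z.* The matrix element of (12) between $(s,t)=(0,0)$ and $(1,0)$ gives $\gamma\le\gamma^2$, so $\gamma=0$. The element between $(0,0)$ and $(0,1)$ then gives $\gamma'=0$.

*Type X.* The corresponding elements give
$$\gamma'=\gamma^2\langle d(0,0),d(0,1)\rangle,\qquad \gamma=\gamma\langle d(0,t),d(1,t)\rangle,\qquad \gamma\gamma'=\gamma\langle d(0,0),d(1,1)\rangle .$$
If $\gamma=0$, then $\gamma'=0$. If $\gamma>0$, then $d(0,t)=d(1,t)$, so $\gamma'=\gamma^2\gamma'$ and again $\gamma'=0$.

In the case $\gamma>0$, let $\lambda_sa_s$ and $\lambda_s'a_s$ be the images of the vectors $|\pm\rangle$, in the appropriate order, under $g_{m,k}$ and $g'_{m,k}$. The equations $d_m(0,t)=d_m(1,t)$ give $\lambda_0/\lambda_1=\lambda_0'/\lambda_1'=\lambda_1/\lambda_0$, so these ratios are $\pm1$. Up to order, signs and a common factor, each of these matrices therefore has the orthogonal columns $a_0+a_1$ and $a_0-a_1$. This proves (b). ∎

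For real numbers $\ell_k$, write $\ell(c)=\sum_k\ell_k(-1)^{c_k}$, and view $\ell$ also as a diagonal operator.

**Lemma 3.3.** *Up to local unitaries, $\phi=\chi$ and $\psi_i\propto e^{\ell/2}\chi_i$, with $\ell_k=0$ at exceptional parties. The norm of $e^{\ell/2}\chi_i$ is independent of $i$.*

*Proof.* By Lemma 3.2, local unitaries and rescalings bring $g$ to the form $e^\beta e^{\ell/2}$. Here $\beta$ is a real combination of $X_k$ at exceptional parties, and $\ell$ is supported on the other parties. Likewise $h=e^\zeta$, where $\zeta$ is a real combination of $Z_k$ of type Z and $X_k$ of type X.

Let $p_{m,i}>0$ be the outcome probabilities. For any operator $O$, (11) gives
$$\langle O\rangle_{\psi_i\otimes\phi}=\sum_mp_{m,i}\,\langle A_mOA_m^{-1}\rangle_{\psi_i\otimes\psi_i}. \tag{13}$$

At a party of type X, put $\hat X=g_kXg_k^{-1}$. Conjugation by $A_m$ sends $\hat X\otimes\mathbf 1$ to $\pm\hat X\otimes\hat X$, and $\mathbf 1\otimes X$ to $\pm\mathbf 1\otimes\hat X$. At an exceptional party $\hat X=X$ and $|\langle X_k\rangle_{\psi_i}|<1$, so (13) forces $\langle X_k\rangle_{\psi_i}=0$.

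At every party of type X, $\hat X$ has zero expectation in $e^{\ell/2}\chi_i$, because it moves the support to another coset. Applying (KN) to $\beta$ gives $\psi_i\propto e^{\ell/2}\chi_i$. Equation (13) then gives $\langle X_k\rangle_\phi=0$ for every $k$ of type X.

At a party of type Z, conjugation sends $Z\otimes\mathbf 1$ to $\sigma_mZ\otimes\mathbf 1$, and $\mathbf 1\otimes Z$ to $\sigma_m'Z\otimes Z$, for some signs $\sigma_m,\sigma_m'$. Put $z=\langle Z_k\rangle_{\psi_0}$ and $z'=\langle Z_k\rangle_\phi$, and let $\mathbb E$ denote the average with weights $p_{m,0}$. Then
$$z=z\,\mathbb E\sigma_m,\qquad z'=z^2\,\mathbb E\sigma_m',\qquad zz'=z\,\mathbb E\sigma_m\sigma_m'.$$
If $z=0$, then $z'=0$. Otherwise all $\sigma_m=1$, so $z'=z^2z'$, and $|z|<1$ again gives $z'=0$. Applying (KN) to $\zeta$ gives $\phi=\chi$.

From now on take $g=e^{\ell/2}$; Lemma 3.1(a) holds for this choice by the same proof. Since $e^\xi$ fixes each $\chi_i$ and $u$ preserves norms, (3) gives $A_m(g\chi_i\otimes\chi)=b_{m,i}\,g\chi_i\otimes g\chi_i$ with $|b_{m,i}|$ independent of $i$. Summing $p_{m,i}=|b_{m,i}|^2\|g\chi_i\|^2$ over $m$ proves the last claim. ∎

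**Lemma 3.4.** *The function $\ell$ can be chosen so that $\{k:\ell_k\ne0\}$ contains no nonzero word of $C^\perp$.*

*Proof.* Put $\Omega_\ell(x)=\sum_{c\in C+x}e^{\ell(c)}$. By Lemma 3.3, $\Omega_\ell(x_i)$ has a common value $\Omega$. Let $J$ be the set of parties that have type Z or $\ell_k\ne0$.

By Lemmas 3.1 and 3.2, on $J$ the operators $g_m$ and $g_m'$ are, up to scalars, $e^{\ell_m/2}$ and $e^{\ell_m'/2}$ times monomial unitaries. Here $\ell_m$ and $\ell'_m$ are supported on $J$ and agree with $\ell$ on every $C+x_i$. So on $J$ the operator $S_m=g_mg_m'^{-1}$ sends $|s\rangle$ to $e^{\lambda_m(s)/2}|s+\epsilon_m\rangle$ for some string $\epsilon_m$, up to a phase and a common scalar, where
$$\lambda_m(s)=\ell_m(s+\epsilon_m)-\ell_m'(s).$$

For $s,y\in\mathbb F_2^J$ and $O=|s+y\rangle\langle s|$, equation (3) gives
$$A_m(O\otimes\mathbf 1)A_m^{-1}=S_mOS_m^{-1}\otimes g_mX^yg_m^{-1}.$$
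Let $\mu$ be the computational-basis distribution of $\psi_0$ on $J$. Taking the expectation of (11) in $O\psi_0\otimes\phi$ gives
$$\mu(s)=\mathbb E\Big[\mu(s+\epsilon_m)\,e^{\lambda_m(s+y)-\lambda_m(s)}\,\Omega_{\ell_m}(x_0+y)/\Omega\Big].$$
For $y=0$, this writes $\mu$ as an average of its translates. They all have the same Euclidean norm, so each equals $\mu$. Hence $\lambda_m$ vanishes on $C+x_0$, and for $s$ in the support of $\mu$,
$$\Omega=\mathbb E\big[e^{\lambda_m(s+y)-\lambda_m(s)}\,\Omega_{\ell_m}(x_0+y)\big]. \tag{14}$$

Take logarithms, apply Jensen's inequality, and average uniformly over these $s$. The $\lambda_m$ terms vanish, because each coordinate is balanced on a coset. Since $\log\Omega_\ell$ is convex in $\ell$, the function $\bar\ell=\mathbb E\,\ell_m$ satisfies $\Omega_{\bar\ell}(x)\le\Omega$ for all $x$. Replace $\ell$ by $\bar\ell$, which describes the same states. Every $x_i$ now maximizes
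$$\Omega_\ell(x)=\text{const}\cdot\sum_{z\in C^\perp}\ \prod_{k\in z}(-1)^{x_k}\tanh\ell_k . \tag{15}$$
Some $x$ makes every term of (15) nonnegative. Therefore every term is nonnegative at each $x_i$.

Call $k$ and $l$ *parallel* if $k=l$ or $\{k,l\}\in C^\perp$. If distinct parallel parties have $\ell_k\ell_l\neq0$, then $\ell_k(-1)^{c_k}$ and $\ell_l(-1)^{c_l}$ have the same sign on all the cosets $C+x_i$. We may thus merge the second term into the first. This changes neither the states nor the nonnegativity of the terms in (15). After merging, $F=\{k:\ell_k\ne0\}$ meets each parallel class at most once.

Suppose that a nonzero word of $C^\perp$ lies in $F$. Take a party $k$ in that word, and let $y\subset J$ be its parallel class. By (15), $\Omega_\ell(x_0+y)<\Omega$.

On $C+x_0$, the functions $(-1)^{c_l}$ from distinct parallel classes are linearly independent. A combination of all the $(-1)^{c_l}$ that vanishes on $C+x_0$ therefore vanishes class by class, and so it also vanishes on $C+x_0+y$. This applies to $\lambda_m$ and to $\ell_m-\ell$. Equation (14) then gives $\Omega=\Omega_\ell(x_0+y)$, a contradiction. ∎

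A set containing no nonzero dual word extends to an information set $I$. Putting $\tan\alpha_k=e^{-\ell_k}$ for $k\in I$ brings the states to the form (1). This completes the proof of Theorem 3. ∎

## IV. Discussion

Theorem 3, together with the two-qubit result of [6], settles exact LOCC cloning of genuinely entangled qubit states with one blank qubit per party. Mixed blanks add nothing, since an invertible Kraus operator cannot send $\psi_0\otimes\phi$ and $\psi_0\otimes\phi'$ to the same state for independent $\phi,\phi'$. Several consequences follow.

- The blank must be locally equivalent to a CSS state, however weakly entangled the states to be cloned are. For CAT states it must be GHZ. This strengthens the blank restrictions of [8] to all $n\ge3$ and all $n$-qubit blanks.
- The members of a clonable set differ by local Pauli operators in suitable bases, and one fixed product measurement distinguishes them.
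- A clonable set has at most $2^{n-\dim C}\le2^{n-1}$ members. Only the CAT families attain $2^{n-1}$.
- No set containing a state of the $n$-qubit W class can be cloned, even probabilistically, which extends [7]. Its two-qubit supports have dimension two and contain only one product direction, which (2) excludes.
- The same holds for the five-qubit ring graph state. Its two-qubit marginals have full rank, and no binary code of length five has distance and dual distance both at least three.

We have not treated blanks of larger local dimension, qudit states, or infinitely many rounds. Theorem 2 applies to all separable operations. The necessity part of Theorem 3 also uses the absence of nonzero Kraus operators that annihilate the input. Separable operations can have such operators [17], so their deterministic classification remains open.
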